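\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathrm D}
\newcommand{\Dc}{\mathbf D^b_{\R\text{-}c}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\renewcommand{\SS}{\mathrm{SS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\RG}{R\varGamma}
\newcommand{\e}{\varepsilon}
\newcommand{\tl}{\widetilde}

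\title{Microlocal Lefschetz fixed point formulas for integral kernels and contact transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach Lefschetz classes to constructible sheaves acted on by an arbitrary constructible kernel, and prove a product formula for the Lefschetz class of $\mu hom(G,F)$. It extends the microlocal index theorem of Matsui and Takeuchi from maps to kernels, refines it to an identity of Lagrangian cycles, and gives a fixed point formula for contact transformations in terms of linking numbers. Examples show that the hypothesis of the last formula cannot be omitted.
\end{abstract}

\section{Introduction}

This paper extends the microlocal theory of Lefschetz fixed point formulas from self-maps of a real analytic manifold $X$ to transformations of $T^*X$ which need not come from $X$. We first recall the case of a map $\phi\colon X\to X$. Let $F\in\Dc(X)$ have compact support and let $\Phi\colon\phi^{-1}F\to F$ be a morphism. Kashiwara \cite{K2} wrote the trace of $\Phi$ on $\RG(X;F)$ as a sum of local contributions $c(F,\Phi)_M$ of the components $M$ of the fixed point set. Suppose that $M$ is \emph{nondegenerate}: it is smooth, and $1$ is not an eigenvalue of $\phi$ on its normal bundle. Matsui and Takeuchi \cite{MT} constructed a Lagrangian cycle $LC(F,\Phi)_M$ in $T^*M$, the Lefschetz cycle, and proved
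\begin{equation}\label{eq:MT}
c(F,\Phi)_M=\sharp([\sigma]\cap LC(F,\Phi)_M)
\end{equation}
for every continuous section $\sigma$ of $T^*M$. When $\phi$ and $\Phi$ are identities, this is Kashiwara's index theorem \cite{K1}. Ike, Matsui and Takeuchi \cite{IMT} later computed the cycle by hyperbolic localization. The underlying cohomology class goes back to Guillermou \cite{Gu}, and Ike \cite{Ike}, building on \cite{KS2}, proved its compatibility with transversal composition. In all these results the transformation is a map of $X$.

We replace $\phi$ by an arbitrary kernel $K\in\Dc(X\times X)$, acting by $K\circ F=Rq_{1!}(K\otimes q_2^{-1}F)$, and we replace $[\sigma]$ by the class of a second sheaf $G\in\Dc(X)$. For an open conic set $\Omega\subset T^*X$ put
\begin{equation}\label{eq:LZ}
L=\{(p,p')\in\Omega\times\Omega\mid(p,p'^a)\in\SS(K)\},\qquad Z=\{p\mid(p,p)\in L\},
\end{equation}
where $a$ is the antipodal map. Suppose we are given morphisms
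\[
\Phi\colon K\circ F\longrightarrow F,\qquad\Psi\colon G\longrightarrow K\circ G.
\]
They need only be defined microlocally over $\Omega$ (Definition \ref{dfn:str}). The microlocal form of the operation $f\mapsto\Phi\circ K(f)\circ\Psi$ is a morphism
\[
\Theta\colon\C_L\circ\cH\longrightarrow\cH,\qquad\cH=\mu hom(G,F)|_\Omega .
\]
Our problem is to compute the local contributions and the Lefschetz cycle of $(\cH,\Theta)$. We define complexes $\cP,\cP^*$ on $Z$ and a perfect pairing $\cP^*\otimes\cP\to\omega_Z$, all independent of $F$ and $G$, together with classes
\[
LC(F,\Phi)\in H^0_{\SS(F)\cap Z}(Z;\cP),\qquad LC^*(G,\Psi)\in H^0_{\SS(G)\cap Z}(Z;\cP^*).
\]
Their intersection number along a compact set is the integral of their cup product.

\begin{thm}\label{thm:A}
For every kernel $K$ and every compact component $W$ of $Z\cap\SS(F)\cap\SS(G)$,
\[
c(\cH,\Theta)_W=\sharp_W\bigl(LC^*(G,\Psi)\cap LC(F,\Phi)\bigr).
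\]
\end{thm}

Formula \eqref{eq:MT} is the case where $K$ is the constant sheaf on the graph of $\phi$ and $G=\C_X$ (Example \ref{exm:MT}). A compact conic set lies in the zero section, so Theorem \ref{thm:A} says nothing about the rest of $T^*X$. Our two main results apply there too. The first requires neither compactness nor transversality of $\SS(F)$ and $\SS(G)$.

\begin{thm}\label{thm:B}
Assume that $L$ is a manifold along which $K$ is simple, that $L$ meets the diagonal cleanly, and that $Z$ is a connected symplectic submanifold. There is an integer $\iota$ of Maslov type, depending only on $K$ and $Z$, with the following properties.
\begin{enumerate}
\item[(i)] If $\iota\neq0$, the Lefschetz cycle $LC(\cH,\Theta)$ vanishes.
\item[(ii)] If $\iota=0$, then $LC(F,\Phi)$ and $LC^*(G,\Psi)$ are Lagrangian cycles in $Z$ with coefficients in local systems of rank one, and
\[
LC(\cH,\Theta)=\spe\bigl(LC^*(G,\Psi)\times LC(F,\Phi)\bigr)
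\]
as Lagrangian cycles in $T^*Z\simeq TZ$. Here $\spe$ is the specialization to the normal bundle of the diagonal of $Z\times Z$.
\end{enumerate}
\end{thm}

For the second, suppose that $\Omega$ misses the zero section and that $L$ is the graph of a homogeneous symplectic automorphism $\chi$ of $\Omega$. Then $\chi$, $\cH$ and $\Theta$ descend to the contact manifold $\bar\Omega=\Omega/\R_{>0}$. We mark the descended objects by a bar.

\begin{thm}\label{thm:C}
Let $W$ be a compact component of the set of fixed points of $\bar\chi$ in $(\SS(F)\cap\SS(G)\cap\Omega)/\R_{>0}$. Assume that near $W$ there is a $C^\infty$ contact form $\bar\alpha$ whose conformal factor $\lambda=\bar\chi^*\bar\alpha/\bar\alpha$ satisfies
\begin{equation}\label{eq:R}
\lambda(z)-1=o\bigl(\dist(z,\bar\chi(z))\bigr)\quad\text{at every fixed point.}
\end{equation}
Then the local contribution is the local linking number of Definition \ref{dfn:lk}:
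\[
c(\bar\cH,\bar\Theta)_W=\lk_W\bigl(LC^*(G,\Psi),LC(F,\Phi)\bigr).
\]
Condition \eqref{eq:R} holds if $\bar\chi$ preserves a contact form, with no assumption on its fixed point set. It also holds if $W$ lies in a nondegenerate fixed point component on which $\lambda=1$.
\end{thm}

The first case includes the contact lifts of exact symplectic transformations. One would like such a formula for all contact transformations, but Section \ref{sec:ex} shows that none exists. It can fail at a nondegenerate fixed point with $\lambda\ne1$, and at a degenerate one with $\lambda=1$.

Theorem \ref{thm:A} is a localized analogue of the Cardy relation for dg categories and Floer cohomology; see \cite{Po,Bai}. For maps it is close to the product formulas of \cite{Gu,Ike}. When $K$, $\Phi$ and $\Psi$ are identities, Theorem \ref{thm:B} is a formula for the characteristic cycle of a microlocalization. That case is due to Fernandes, Kudomi and Takeuchi \cite{FKT}; see also \cite{K1,Sch}. The clean intersection hypothesis and the Maslov index are modelled on the trace formula of Duistermaat and Guillemin \cite{DG}. The use of a normal deformation comes from \cite[Proposition 9.6.11]{KS} and \cite{MT}, and limits of cycles are those of Schmid and Vilonen \cite{SV}.

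The classes are defined in Section \ref{sec:def} and $\Theta$ in Section \ref{sec:act}. In Section \ref{sec:prod} we prove a product formula valid for every kernel, by comparing two microlocalizations on $X^4$. The three theorems are deduced from it in Section \ref{sec:ind}.

\section{Preliminary notions and results}

We use the notation of \cite{KS}, with coefficients in $\C$. The Verdier dual is $\D$, and $\omega_S=\D\C_S$ for a closed subanalytic set $S$. Inverse images of $\omega_X$ on bundles over $X$ are still written $\omega_X$. The diagonal of a square is $\Delta$. Its conormal bundle is identified with the cotangent bundle by the second projection, and its normal bundle with the tangent bundle by $(p,p')\mapsto p'-p$. Thus $\mu hom(G,F)=\mu_\Delta(\D G\boxtimes F)$. The evaluation $\ev_F\colon F\boxtimes\D F\to\omega_\Delta$ is dual to the morphism $\C_\Delta\to\D F\boxtimes F$ defined by $\id_F$.

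Put $P=T^*X$, with Liouville form $\alpha$. We identify $TP$ with $T^*P$ by $\zeta\mapsto d\alpha(\zeta,\cdot)$.

We recall some facts from \cite{KS}. Let $N$ be a closed submanifold of $Y$ and let $A\in\Dc(Y)$. The microlocalization $\mu_NA$ is the Fourier--Sato transform $(\nu_NA)^\wedge$ of the specialization.
\begin{enumerate}
\item[(a)] $\nu_NA|_N=A|_N$ and $\mu_NA|_N=\RG_NA|_N$. For $p\in T^*_NY$ over $y$ we have $H^k(\mu_NA)_p=\varinjlim H^k_T(U;A)$. Here $U$ runs over neighborhoods of $y$, and $T$ over closed sets with $C_N(T)_y\subset\{\langle\cdot,p\rangle>0\}\cup\{0\}$ (4.2.3, 4.3.2).
\item[(b)] $\supp(\mu_NA)\subset\SS(A)$ and $\SS(\mu_NA)\subset C_{T^*_NY}(\SS(A))$. If $N=\{y'=0\}$, a normal vector $(y',\eta'')$ to $T^*_NY$ is read as the covector $\eta''dy''-y'd\eta'$ (5.4.10, 6.4.1).
\item[(c)] $\mu_NA$ is constructible, and $\D\mu_NA\simeq(\mu_N\D A)^a\otimes\omega_{N/Y}^{\otimes-1}$ naturally in $A$ (8.4.12, 8.4.13).
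\item[(d)] If $\SS(A)$ annihilates a vector field, then in each flow box $A$ is an inverse image from the space of orbits (5.4.5). We then say that $A$ is \emph{constant along} the field.
\item[(e)] If $f\colon O\to Y$ is a submersion whose fibres are nonempty open intervals, then $\RG(Y;A)\simeq\RG(O;f^{-1}A)$ (3.3.9).
\end{enumerate}

\begin{lem}\label{lem:Ku}
For constructible $A,A'$, the natural morphism $\mu_NA\boxtimes\mu_{N'}A'\to\mu_{N\times N'}(A\boxtimes A')$ is an isomorphism.
\end{lem}

\begin{proof}
By \cite[3.7.15]{KS} it suffices to treat $\nu$. The normal deformation of the product is the fibre product over $\R$ of the two deformations. A stalk of $\nu_NA$ is the limit of the cohomology of sets $T\times(0,\delta)$ in the deformation, with $T$ a small compact box. By constructibility this is the cohomology of $T\times\{s\}$ when $0<s<\delta$ and $\delta$ is small. Now apply the K\"unneth formula to the compact slices.
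\end{proof}

The next lemma reduces several verifications to the case of a constant sheaf.

\begin{lem}\label{lem:rig}
Every natural endomorphism of the functor $A\mapsto H^k(\mu_NA)_p$ on $\Dc(Y)$ is a scalar. In particular, it is invertible if it is so for $A=\C_N[-k]$.
\end{lem}

\begin{proof}
In (a) we may take $U$ to be a ball and $T=N\times\gamma$ in local coordinates, where $\gamma$ is a closed convex semialgebraic cone with $p>0$ on $\gamma\setminus\{0\}$. Hence each element of $H^k(\mu_NA)_p$ lies in the image of the map induced by some morphism $\C_{T\cap U}[-k]\to A$. The morphism $\C_{T\cap U}\to\C_N$ induces an isomorphism on $\mu_N(\cdot)_p$. So the endomorphism acts on every element as it does on $H^k(\mu_N\C_N[-k])_p=\C$.
\end{proof}

\begin{lem}\label{lem:line}
Let $\tau\colon\cV\to Z$ be a vector bundle. Let $A$ be a bounded complex on $\cV$ whose cohomology sheaves are constant on each line through the origin of a fibre. Then $A\simeq\tau^{-1}(A|_Z)$, naturally in $A$.
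\end{lem}

\begin{proof}
As $A$ is conic, $R\tau_*A\simeq A|_Z$ by \cite[3.7.5]{KS}. The morphism $\tau^{-1}R\tau_*A\to A$ is invertible at the origin of each line, hence along the whole line.
\end{proof}

\section{Definition of Lefschetz cycles for kernels}\label{sec:def}

Fix $K$ and $\Omega$, define $L$ and $Z$ by \eqref{eq:LZ}, and put $K^!=K\otimes q_2^{-1}\omega_X$.

\begin{dfn}\label{dfn:str}
A \emph{$K$-structure} on $F$ and a \emph{$K$-costructure} on $G$ are morphisms
\[
\Phi\colon K\longrightarrow F\boxtimes\D F,\qquad\Psi\colon G\boxtimes\D G\longrightarrow K^!
\]
in the quotient of $\Dc(X\times X)$ by the objects whose micro-support misses $\Omega\times\Omega^a$.
\end{dfn}

For $\Omega=P$, a structure is the same as a morphism $K\circ F\to F$, by adjunction. A morphism $G\to K\circ G$ gives a costructure, through the natural morphism $K\circ G\to Rq_{1*}R\mathcal Hom(q_2^{-1}\D G,K^!)$.

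\begin{dfn}\label{dfn:LC}
Put $\cP=\mu_\Delta(\D K)|_\Omega$ and $\cP^*=\mu_\Delta(K^!)^a|_\Omega$. Apply $\mu_\Delta$ and $\mu_\Delta(\cdot)^a$ respectively to
\[
\C_\Delta\longrightarrow\D F\boxtimes F\xrightarrow{\ \D\Phi\ }\D K,\qquad
\C_\Delta\longrightarrow G\boxtimes\D G\xrightarrow{\ \Psi\ }K^! .
\]
The images of $1$ are the \emph{Lefschetz classes}
\[
LC(F,\Phi)\in H^0_{\SS(F)\cap Z}(Z;\cP),\qquad LC^*(G,\Psi)\in H^0_{\SS(G)\cap Z}(Z;\cP^*).
\]
\end{dfn}

This makes sense by (b). Over $\Omega$ the functors factor through the quotient categories. The middle terms become complexes supported in $\SS(F)$ and $\SS(G)$, and $\cP,\cP^*$ are supported in $Z$.

If $K=\C_S$ and $\Omega=P$, the restriction of $LC(F,\Phi)$ to the zero section is the characteristic class $C(F,\Phi)\in H^0_{\supp(F)\cap S\cap\Delta}(X;\omega_X)$. Its integrals over the compact components of $\supp(F)\cap S\cap\Delta$ are the local contributions. If $S=\{(x,\phi(x))\}$ and $M$ is nondegenerate, then over $M$ we have $Z\simeq T^*M$ and $\cP\simeq\pi_M^{-1}\omega_M$, and $LC(F,\Phi)$ is by definition the cycle of \cite{MT}.

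Let $C_\Delta(L)\subset T\Omega$ be the normal cone of $L$. It consists of the limits of $c_i(p_i'-p_i)$, where $c_i>0$ and $(p_i,p'_i)\in L$ tends to a point of the diagonal.

\begin{dfn}
A $C^\infty$ vector field $\zeta$ on an open subset of $\Omega$ is \emph{admissible} if $d\alpha(\zeta,\cdot)$ vanishes on $C_\Delta(L)$.
\end{dfn}

By (b) and (d), $\cP$ is constant along admissible fields. We say that $L$ meets $\Delta$ \emph{cleanly} if $L$ and $Z$ are manifolds and $TZ=TL\cap T\Delta$. Since $L$ is a Lagrangian correspondence, $C_\Delta(L)$ is then the symplectic orthogonal of $TZ$. So in that case the admissible fields are those tangent to $Z$.

\begin{prp}\label{prp:cyc}
Under the hypotheses of Theorem \ref{thm:B}, let $\dim Z=2m$. Then $\cP\simeq\mathcal L[m+\iota]$ for a local system $\mathcal L$ of rank one on $Z$ and an integer $\iota$. If $\iota<0$ then $LC(F,\Phi)=0$, and if $\iota>0$ then $LC^*(G,\Psi)=0$. If $\iota=0$, both classes are Lagrangian cycles in $Z$.
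\end{prp}

\begin{proof}
The cohomology sheaves of $\cP$ are locally constant on $Z$, by the preceding paragraph. It remains to compute one stalk, which is standard.

At a point of the zero section, $\SS(K)$ is locally a conormal bundle and $K$ is a shifted constant sheaf on a submanifold meeting $\Delta$ cleanly. Then $\nu_\Delta\D K$ and its Fourier--Sato transform are shifted local systems of rank one on subbundles.

At any other point, a contact transformation takes $T^*_\Delta(X\times X)$ and $\SS(\D K)$ to the conormal bundles of hypersurfaces $\{t=0\}$ and $\{t=f(x)\}$. Its quantization preserves $\mu hom$ and simplicity \cite[\S\S7.2, 7.5]{KS}. The stalk is therefore a shift of $\RG_{\{f\ge0\}}(\C)_x$. Cleanness says that $f$ is a Morse--Bott function, so this stalk has total rank one.

By (c) we have $\cP^*\simeq\D\cP\simeq\mathcal L^*\otimes or_Z[m-\iota]$. The two classes are thus cohomology classes of local systems on $Z$, of degrees $m+\iota$ and $m-\iota$. Their supports are subanalytic and isotropic, hence of codimension at least $m$. Cohomology with such supports vanishes below degree $m$, and in degree $m$ it is the group of $m$-dimensional cycles \cite[\S9.2]{KS}.
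\end{proof}

\section{The action of kernels on $\mu hom$}\label{sec:act}

Put $Y=X\times X$ and $V=Y\times Y$, with points $((x_1,y_1),(x_2,y_2))$. We use two submanifolds of $V$:
\[
N=\{x_1=y_1,\ x_2=y_2\},\qquad J=\{x_1=x_2,\ y_1=y_2\}.
\]
We have $T^*_NV=P\times P$. For $E\in\Dc(V)$ define
\[
\bM(E)=(\id\times a)^{-1}\mu_N(E)\otimes\omega_X,\qquad\bM^*(E)=\D\bM(\D E),
\]
where $\omega_X$ comes from the second factor.

Let $A\in\Dc(Y)$. The morphisms of \cite[4.2.4--4.2.6]{KS} for external products, inverse images and proper direct images give $\nu_N(E)\circ\nu_\Delta(A)\to\nu_\Delta(E\circ A)$. The Fourier--Sato transform commutes with composition, up to the antipodal map and the twist built into $\bM$. This is the Plancherel isomorphism contained in \cite[3.7.13--3.7.15]{KS}. We obtain
\begin{equation}\label{eq:conv}
\bM(E)\circ\mu_\Delta(A)\longrightarrow\mu_\Delta(E\circ A).
\end{equation}
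This is the microlocal composition of kernels; compare \cite[4.4.11]{KS} and \cite[\S3]{KS2}. Orientations are chosen so that the identity kernel acts as the identity.

The same operations, applied only to the two variables being contracted, give a natural morphism
\[
t_E\colon\RG_c(\Delta;\bM(E)|_\Delta)\longrightarrow\RG_c(J;E|_J).
\]
For $E=A_1\boxtimes A_2$ they do not involve $A_1$. So by Lemma \ref{lem:Ku}, in that case \eqref{eq:conv} is $\id_{\mu_\Delta A_1}\otimes t_{A\boxtimes A_2}$.

\begin{prp}\label{prp:M}
The morphisms \eqref{eq:conv} and $t$ induce isomorphisms
\[
\bM(A\boxtimes\D A)\simeq\mu_\Delta A\boxtimes\D\mu_\Delta A,\qquad\bM(\omega_J)\simeq\omega_\Delta,
\]
under which $\bM(\ev_A)=\ev_{\mu_\Delta A}$.
\end{prp}

\begin{proof}
The complex $\nu_N\omega_J$ is the dualizing complex of the diagonal of $T_\Delta Y\times T_\Delta Y$. Hence $\bM(\omega_J)$ is locally isomorphic to $\omega_\Delta$. By Plancherel, $\int_J\circ\,t_{\omega_J}$ is integration over that diagonal, which is nonzero on each component. Its adjoint $\bM(\omega_J)\to\omega_\Delta$ is therefore an isomorphism.

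By Lemma \ref{lem:Ku}, $\bM(A\boxtimes\D A)=\mu_\Delta A\boxtimes A^\dagger$ with $A^\dagger=(\mu_\Delta\D A)^a\otimes\omega_X$. The functional $\int_J\circ\,\ev_A\circ t_{A\boxtimes\D A}$ defines a natural morphism $\gamma_A\colon A^\dagger\to\D\mu_\Delta A$, and the first morphism of the statement is $\id\boxtimes\gamma_A$. If $A$ is a shift of $\C_\Delta$, the functional is integration over $P$ up to sign, so $\gamma_A$ is invertible. By (c) and Lemma \ref{lem:rig}, $\gamma_A$ is invertible for all $A$. The last assertion is the naturality of $t$ with respect to $\ev_A$.
\end{proof}

From now on let $A=\D G\boxtimes F$, so that $\cH=\mu_\Delta A|_\Omega$. In the variables $(x_1,x_2,y_1,y_2)$ put
\[
E_0=(G\boxtimes\D G)\boxtimes(\D F\boxtimes F),\qquad Q=K^!\boxtimes\D K.
\]
After reordering the factors, $E_0=\D A\boxtimes A$. The product of the two sequences in Definition \ref{dfn:LC} is
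\begin{equation}\label{eq:seq}
\C_J\longrightarrow E_0\longrightarrow Q,
\end{equation}
and its first arrow is dual to $\ev_A$. Up to the antipodal map on the second factor, $\bM(\D Q)=\mu hom(K,K)$. Over $\Omega\times\Omega$ this complex is supported in $L$, so $\id_K$ defines a morphism $\C_L\to\bM(\D Q)$.

\begin{dfn}
The $\C_L$-structure $\Theta$ on $\cH$ is the composite
\[
\C_L\longrightarrow\bM(\D Q)\longrightarrow\bM(\D E_0)\simeq\cH\boxtimes\D\cH .
\]
\end{dfn}

By adjunction, $\Theta$ is composition with $\id_K$ as in \eqref{eq:conv}, followed by $\Psi$ and $\Phi$. Definition \ref{dfn:LC}, applied on the manifold $\Omega$, gives a class $LC(\cH,\Theta)$ with coefficients in $\mu_\Delta\omega_L$. By Proposition \ref{prp:M}, the sequence which defines this class is
\begin{equation}\label{eq:seq2}
\C_\Delta=\bM^*(\C_J)\longrightarrow\bM^*(E_0)\longrightarrow\bM^*(Q)\longrightarrow\omega_L .
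\end{equation}
By (b) the class is supported in the normal cone
\[
S=C_\Delta(\SS(G)\times\SS(F))|_\Omega\subset T\Omega\simeq T^*\Omega .
\]

\section{A product formula for Lefschetz classes}\label{sec:prod}

By Lemma \ref{lem:Ku}, $\mu_JQ=\cP^*\boxtimes\cP$ over $\Omega\times\Omega$, and $\mu_J$ applied to \eqref{eq:seq} produces $LC^*(G,\Psi)\times LC(F,\Phi)$. By \eqref{eq:seq2}, $\mu_\Delta\bM^*$ applied to the same sequence produces $LC(\cH,\Theta)$. We shall compare these two functors through a third one.

\subsection{Comparison of two microlocalizations}

Write a covector on $V$ as $\xi_1dx_1-\xi_2dx_2-\eta_1dy_1+\eta_2dy_2$, and put $p_i=(x_i;\xi_i)$ and $p_i'=(y_i;\eta_i)$. In the coordinates $(p_1,p_2,p_1',p_2')$ on $T^*V=P^4$ we have
\begin{equation}\label{eq:ss}
\SS(E_0)\subset\SS(G)^2\times\SS(F)^2,\qquad\SS(Q)\cap\Omega^4\subset L\times L.
\end{equation}
Introduce local coordinates $(x,u,v,w)$ on $V$ by
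\[
x_1=x,\quad x_2=x+v,\quad y_1=x+u,\quad y_2=x+u+v+w.
\]
Then $N=\{u=w=0\}$ and $J=\{v=w=0\}$. The dual coordinates $(\hat x,\hat u,\hat v,\hat w)$ satisfy $\hat u=\eta_2-\eta_1$, $\hat v=\eta_2-\xi_2$ and $\hat w=\eta_2$.

The intersection $\Sigma=T^*_JV\cap T^*_NV$ is the diagonal in each of these two copies of $P\times P$. Its normal coordinates are $(u,\hat v)$ in $T^*_JV$ and $(v,\hat u)$ in $T^*_NV$. Our identification $TP\simeq T^*P$ reads $(u,\hat v)\mapsto\hat v\,dv-u\,d\hat u$.

Let $J_0=\{v=w=0\}\subset T_NV$ be the normal cone of $J$. Its conormal bundle has coordinates $(x,u;\hat v,\hat w)$, and we identify it with $TP$. The following lemma is a case of the known compatibility of $\mu hom$ with the Fourier--Sato transform.

\begin{lem}\label{lem:FT}
For conic complexes $B$ on $T_NV$ there is a natural isomorphism $\mu_{J_0}(B)\simeq\mu_\Sigma(B^\wedge)\otimes\omega_X$.
\end{lem}

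\begin{proof}
Fix a tubular neighborhood of $J\cap N\simeq X$ in $N$ and a splitting. Then $u,v,w$ become fibre variables of three vector bundles over $X$. The complex $B'=\nu_{J_0}B$ is the specialization at $r=+0$ of the family
\[
B(u,rv,rw)\simeq B(u/r,rv,w),\qquad r>0.
\]
The Fourier--Sato transform in $(u,w)$ commutes with this specialization \cite[3.7.13]{KS}, and it turns the family into $B^\wedge(r\hat u,rv,\hat w)$. Hence $\nu_\Sigma(B^\wedge)\simeq B'^\wedge$.

Let ``integration'' mean proper direct image. If $B''$ is conic in a variable $z$, integrating $B''\otimes\C_{\{\langle z,\hat z\rangle\le t\}}$ over $z$ gives $B''^\wedge\otimes\C_{\{t\ge0\}}$. Indeed, outside the closed subset $\{\langle z,\hat z\rangle\le0\le t\}$, each ray contributes a half-open interval or nothing. Now integrate
\[
B'\otimes\C_{\{\langle u-u_0,\hat u\rangle+\langle v,\hat v\rangle+\langle w,\hat w\rangle\le0\}}
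\]
over $(u,v,w,\hat u)$. Starting with $(u,w)$, we get $\mu_\Sigma(B^\wedge)$ at the covector $\hat v\,dv-u_0\,d\hat u$. Starting with $\hat u$, only $u=u_0$ survives, because a closed half-space has no cohomology with compact support. In this order we get $\mu_{J_0}(B)\otimes\omega_X^{\otimes-1}$ at $(x,u_0;\hat v,\hat w)$.
\end{proof}

Let $\tl V$ be the normal deformation of $V$ along $N$, with parameter $s$. Let $j$ be the inclusion of $\{s>0\}$, and let
\[
f\colon\{s>0\}\longrightarrow V,\qquad f(x,u,v,w,s)=(x,su,v,sw),
\]
be the projection. The deformation of $J$ is $\tl J=\{v=w=0\}$. Define
\[
\kappa\colon T^*\tl V\longrightarrow T^*V,\qquad\kappa=(x,su,v,sw;\ s\hat x,\hat u,s\hat v,\hat w).
\]
This map is intrinsic: for $s\neq0$ it restricts a covector to the fibre $V$ and multiplies it by $s$. It identifies $T^*_{\tl J}\tl V$ with the normal deformation of $T^*_JV=P\times P$ along its diagonal, whose special fibre is $TP$. We also write $j$ for the inclusion of $\{s>0\}$ in this space. For $E\in\Dc(V)$ put
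\[
\bB(E)=\mu_{\tl J}(Rj_*f^{-1}E),\qquad\bB_0(E)=\bB(E)|_{s=0}.
\]

Over $s>0$ we have $\bB(E)=\kappa^{-1}\mu_JE$, by conicity. Also $\{s=0\}$ is transversal to $\tl J$, so \cite[4.3.5]{KS} gives a morphism $\bB_0(E)\to\mu_{J_0}\nu_NE$. By Lemma \ref{lem:FT} and (c), its target is $\mu_\Delta\bM^*(E)$. We thus have natural morphisms on $TP$,
\begin{equation}\label{eq:zig}
\nu_\Delta\mu_J(E)\xleftarrow{\ b\ }\bB_0(E)\xrightarrow{\ b'\ }\mu_\Delta\bM^*(E),
\end{equation}
where $b$ comes from $\bB\to Rj_*j^{-1}\bB$. For $E=\C_J$ all three terms are $\C_{TP}$, $b$ is the identity, and $b'$ is invertible. We normalize the isomorphism of Lemma \ref{lem:FT} so that $b'$ is the identity in this case.

By the estimate for open embeddings \cite[6.3.1]{KS}, each point of $\SS(Rj_*f^{-1}E)$ is, modulo $ds$, a limit of points of $\SS(f^{-1}E)$. Hence
\begin{equation}\label{eq:est}
\SS(Rj_*f^{-1}E)\subset\overline{\kappa^{-1}(\SS(E))\cap\{s>0\}}.
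\end{equation}
It follows from (b) that over $T\Omega$ all three functors in \eqref{eq:zig} kill the objects whose micro-support misses $\Omega^4$. So \eqref{eq:zig} can be applied to \eqref{eq:seq}. Moreover $(p_2'-p_2)\circ\kappa=s(u+w,\hat v)$, so \eqref{eq:ss} and \eqref{eq:est} give
\begin{equation}\label{eq:supp}
\supp(\bB_0(E_0))\cap T\Omega\subset S.
\end{equation}

We need to invert $b$. We do this first on the zero section and then in admissible directions.

\begin{lem}\label{lem:zero}
For every $E$, the morphism $b$ is an isomorphism on the zero section of $TP$.
\end{lem}

\begin{proof}
Consider the point $x=u=\hat v=s=0$, $\hat w=e$, and let $p\in\Sigma$ be its base point. By (a), the stalk of $H^k\bB(E)$ there is the limit, as $\e,\delta\to0$, of $H^k_{T_\e}(U_\delta;Rj_*f^{-1}E)$, where
\[
T_\e=\{\langle e,w\rangle\ge\e(|v|+|w|)\},\qquad U_\delta=\{|x|,|u|,|v|,|w|,|s|<\delta\}.
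\]
Write $u'=su$ and $w'=sw$, and define subsets of $V$ by
\begin{gather*}
U'=\{|x|,|v|<\delta,\ |u'|,|w'|<\delta^2\},\\
T'=\{\langle e,w'\rangle\ge\e(\delta|v|+|w'|)\}.
\end{gather*}
The map $f$ sends $U_\delta\cap\{s>0\}$ onto $U'$, with fibres
\[
\max(|u'|,|w'|)/\delta<s<\delta .
\]
Removing $T_\e$ adds the condition $\langle e,w'\rangle<\e(s|v|+|w'|)$, which persists as $s$ increases. The fibres therefore remain open intervals, and the image becomes $U'\setminus T'$. By (e),
\[
H^k_{T_\e}(U_\delta;Rj_*f^{-1}E)\simeq H^k_{T'}(U';E),
\]
compatibly with the transition maps. The pairs $(T',U')$ are cofinal in the formula (a) for $H^k(\mu_JE)_p$. So at our point the source and target of $H^k(b)$ are isomorphic functors of $E$. Since $b$ is invertible for $\C_J[-k]$, Lemma \ref{lem:rig} completes the proof.
\end{proof}

For a vector field $\zeta$ on an open subset of $\Omega$, the field $s\cdot(0,\zeta)$ extends smoothly to the normal deformation of $\Omega\times\Omega$. Call the extension $\tl\zeta$. It is tangent to the fibres of $s$, and on $s=0$ it generates translation by $\zeta(p)$ in $T_p\Omega$.

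\begin{lem}\label{lem:adm}
If $\zeta$ is admissible, then $\bB(Q)$ and $Rj_*j^{-1}\bB(Q)$ are constant along $\tl\zeta$.
\end{lem}

\begin{proof}
Let $(\theta_x,\theta_u,\theta_{\hat v},\theta_{\hat w})$ be the components of $\theta=(0,\zeta)$ on $T^*_JV$. Then $\tl\zeta=(s\theta_x,\theta_u,\theta_{\hat v},s\theta_{\hat w})$, the coefficients being composed with $\kappa$. By (b) and \eqref{eq:est}, a covector
\[
\beta=\hat x\,dx+\hat u\,du+\hat s\,ds-v\,d\hat v-w\,d\hat w\in\SS(\bB(Q))
\]
corresponds to a vector $(v,w,\hat x,\hat u,\hat s)$ in the normal cone of $\kappa^{-1}\SS(Q)$ along $T^*_{\tl J}\tl V$. The derivative of $\kappa$ sends this vector to
\[
\beta'=(v,sw,s\hat x,\hat u)\in C_{T^*_JV}(\SS(Q))\subset C_\Delta(L)\times C_\Delta(L),
\]
where we used \eqref{eq:ss}. Reading $\beta'$ as a covector, we find
\[
\langle\beta,\tl\zeta\rangle=s\hat x\theta_x+\hat u\theta_u-v\theta_{\hat v}-sw\theta_{\hat w}=\langle\beta',\theta\rangle,
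\]
and this vanishes because $\zeta$ is admissible. Now (d) proves the first assertion. The second follows by taking flow boxes in which $s$ is one of the transversal coordinates.
\end{proof}

\subsection{The pairing and the product formula}

Take $E=Q$ in \eqref{eq:zig} and compose $b'$ with the last arrow of \eqref{eq:seq2}. This gives
\begin{equation}\label{eq:zig2}
\nu_\Delta(\cP^*\boxtimes\cP)\longleftarrow\bB_0(Q)\longrightarrow\mu_\Delta\omega_L .
\end{equation}
By (a) and Lemma \ref{lem:zero}, the restriction of \eqref{eq:zig2} to the zero section defines a pairing
\begin{equation}\label{eq:pair}
\cP^*\otimes\cP\longrightarrow\omega_Z .
\end{equation}

\begin{prp}\label{prp:perf}
The pairing \eqref{eq:pair} is perfect.
\end{prp}

\begin{proof}
For two kernels, \eqref{eq:zig} applied to $K_1^!\boxtimes\D K_2$ gives a natural morphism
\[
\cP^*_{K_1}\otimes\cP_{K_2}\longrightarrow\D\bigl(\mu hom(K_1,K_2)|_\Delta\bigr).
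\]
The pairing is obtained by evaluating it on $\id_K$. Hence the adjoint morphism $\cP^*_K\to\D\cP_K$ is natural in $K$. It is invertible when $K$ is a shift of $\C_\Delta$. Indeed, $Q$ is then locally a shift of $\C_J$, and $\id_K$ generates $\mu hom(K,K)$. Now apply (c) and Lemma \ref{lem:rig}.
\end{proof}

Pull back $LC^*(G,\Psi)\times LC(F,\Phi)$ to $\{s>0\}$, apply $Rj_*$, and restrict to $s=0$. The result is its \emph{specialization}
\[
\spe\bigl(LC^*(G,\Psi)\times LC(F,\Phi)\bigr)\in H^0_S\bigl(T\Omega;\nu_\Delta(\cP^*\boxtimes\cP)\bigr).
\]
For cycles this is the limit in the sense of \cite{SV}.

\begin{thm}\label{thm:prod}
Let $K$ be any constructible kernel. Let $\tau\colon\cV\to Z$ be a vector subbundle of $T\Omega|_Z$ each of whose vectors extends locally to an admissible field. Then
\[
\nu_\Delta(\cP^*\boxtimes\cP)|_\cV\simeq\tau^{-1}(\cP^*\otimes\cP),\qquad\mu_\Delta(\omega_L)|_\cV\simeq\tau^{-1}\omega_Z .
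\]
After applying \eqref{eq:pair} to the right side, we have
\[
LC(\cH,\Theta)|_\cV=\spe\bigl(LC^*(G,\Psi)\times LC(F,\Phi)\bigr)\big|_\cV
\]
in $H^0_{S\cap\cV}(\cV;\tau^{-1}\omega_Z)$.
\end{thm}

\begin{proof}
Each line through the origin in $\cV$ is an orbit of some $\tl\zeta$ with $\zeta$ admissible. By Lemma \ref{lem:adm}, the first two terms of \eqref{eq:zig2} are constant on it. So is the third: $\nu_\Delta\omega_L$ is supported in $C_\Delta(L)$, on which the covectors of the line vanish. By Lemma \ref{lem:line}, the restriction of the diagram \eqref{eq:zig2} to $\cV$ is the inverse image of its restriction to the zero section. Thus its left arrow is invertible on $\cV$, and the resulting morphism is $\tau^{-1}$ of \eqref{eq:pair}.

Apply $\bB_0$ to \eqref{eq:seq}. By \eqref{eq:supp}, the image of $1$ is a class in $H^0_S(T\Omega;\bB_0(Q))$. By naturality of $b$, its image on the left of \eqref{eq:zig2} is the specialization of the product. By naturality of $b'$ and \eqref{eq:seq2}, its image on the right is $LC(\cH,\Theta)$. Restricting to $\cV$ gives the formula.
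\end{proof}

\section{Microlocal index formulas for local contributions}\label{sec:ind}

We apply Theorem \ref{thm:prod} with $\cV$ equal to $0$, to $TZ$, and to the line spanned by a Reeb field.

\subsection{Intersection numbers and Lagrangian cycles}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\cV=0$. On the zero section $LC(\cH,\Theta)$ restricts to $C(\cH,\Theta)$, and the specialization restricts to the cup product. Therefore
\[
C(\cH,\Theta)=LC^*(G,\Psi)\cup LC(F,\Phi)\quad\text{in }H^0_{Z\cap\SS(F)\cap\SS(G)}(Z;\omega_Z).
\]
Integrate the summand supported on $W$.
\end{proof}

\begin{exm}\label{exm:MT}
Let $K$ be the constant sheaf on the graph of $\phi$, let $G=\C_X$, and let $\Psi$ be the identity. Then $\cH$ is $F$ placed on the zero section, and $\Theta=\Phi$. Over a nondegenerate component $M$, Proposition \ref{prp:perf} identifies $\cP^*$ with $\D(\pi_M^{-1}\omega_M)=\pi_M^!\C_M$. The class $LC^*(G,\Psi)\in H^0_M(T^*M;\pi_M^!\C_M)$ is a constant multiple of the class of the zero section. Theorem \ref{thm:A} for a skyscraper sheaf $F$ shows that the constant is $1$. Every section $\sigma$ is linearly homotopic to the zero section, so we recover \eqref{eq:MT}.
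\end{exm}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may take $\cV=TZ$. This bundle is the annihilator of $C_\Delta(L)$, so it is the whole support of $\mu_\Delta\omega_L$, and nothing is lost by restricting to it. As $Z$ is symplectic, restriction of covectors identifies $\cV$ with $T^*Z$, compatibly with the Liouville forms. The set $S$ is conic, subanalytic and isotropic \cite[\S8.3]{KS}. Hence $H^0_{S\cap\cV}(\cV;\tau^{-1}\omega_Z)$ is a group of Lagrangian cycles in $T^*Z$. Both assertions now follow from Theorem \ref{thm:prod} and Proposition \ref{prp:cyc}.
\end{proof}

\begin{rem}
If $L$ is a graph, then by \cite{IMT} the cycle $LC(\cH,\Theta)$ is the characteristic cycle of the trace function of the hyperbolic localization of $\cH$. So Theorem \ref{thm:B} determines that trace at every point of $Z$ from the two cycles in $Z$.
\end{rem}

\subsection{Linking numbers}

We turn to the situation of Theorem \ref{thm:C} and shrink $\Omega$ to the cone over a neighborhood of $W$. Let $q\colon\Omega\to\bar\Omega$ be the projection. Write $\alpha=h\,q^*\bar\alpha$; we may assume $h>0$. Then $h\circ\chi=h/\lambda$.

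By \eqref{eq:R}, $\lambda=1$ at all fixed points, so $Z$ is the cone over the fixed point set $\bar Z$ of $\bar\chi$. We identify $\bar Z$ with $Z\cap\{h=1\}$. If $c_i(\chi(p_i)-p_i)$ converges to a vector of $C_\Delta(L)$, then \eqref{eq:R} gives $c_i\bigl(h(\chi(p_i))-h(p_i)\bigr)\to0$. Thus $dh$ vanishes on $C_\Delta(L)$, and the Hamiltonian field $H_h$ is admissible. Its flow $\rho_c$ restricts on $\{h=1\}$ to the Reeb flow.

The following fact is standard.

\begin{lem}\label{lem:chord}
The form $\alpha$ vanishes on $S$. In particular, $S$ contains no nonzero multiple of $H_h$.
\end{lem}

\begin{proof}
Let $\theta\in S$ be nonzero. By the curve selection lemma there are analytic arcs $(x(r);\xi(r))\in\SS(G)$ and $(y(r);\eta(r))\in\SS(F)$ whose difference is $r^k\theta+O(r^{k+1})$ with $k\ge1$, after rescaling $\theta$. Isotropy gives $\xi\cdot\dot x=\eta\cdot\dot y=0$. Hence
\[
kr^{k-1}\alpha(\theta)+O(r^k)=\eta\cdot(\dot y-\dot x)=(\xi-\eta)\cdot\dot x=O(r^k),
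\]
so $\alpha(\theta)=0$. On the other hand $\alpha(H_h)=h\ne0$.
\end{proof}

Choose a relatively compact neighborhood $U$ of $W$ in $\bar Z$ whose closure meets $\SS(F)\cap\SS(G)$ only in $W$. For a small open interval $I$ around $0$ define
\[
e\colon U\times I\longrightarrow\Omega\times\Omega,\qquad e(p,c)=(p,\rho_c(p)).
\]
Then $e^{-1}(\SS(G)\times\SS(F))=W\times\{0\}$. Indeed, a sequence of points of this set with $c\neq0$ and $c\to0$ would put $\pm H_h$ in $S$. Since $\cP$ is constant along $H_h$, the pairing gives a morphism
\[
e^{-1}(\cP^*\boxtimes\cP)\simeq(\cP^*\otimes\cP)|_U\boxtimes\C_I\longrightarrow\omega_Z|_U\boxtimes\C_I\simeq\omega_{U\times I}.
\]
The last isomorphism involves a universal sign. We fix it so that the characteristic cycle of a ray, restricted to the line $\R H_h\simeq\R\,dh$, has integral $1$.

\begin{dfn}\label{dfn:lk}
The \emph{local linking number} is
\[
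\lk_W\bigl(LC^*(G,\Psi),LC(F,\Phi)\bigr)=\int_{U\times I}e^*\bigl(LC^*(G,\Psi)\times LC(F,\Phi)\bigr).
\]
\end{dfn}

In the case of Theorem \ref{thm:B}(ii), the two cycles are cones over Legendrian cycles in the contact manifold $\bar Z$. Then $\lk_W$ is the intersection number near $W$ of one of them with the strip swept out by the other under the Reeb flow.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Theorem \ref{thm:prod} with $\cV=\R H_h$. Restrict both sides to $\{cH_h(p)\mid(p,c)\in U\times I\}$. By Lemma \ref{lem:chord} the restrictions are supported in $W\times\{0\}$, so we can integrate them.

Consider first the right side. For $0\le s\le1$, let $e_s(p,c)$ be the point of the normal deformation reached in time $c$ by the flow of $\tl{H_h}$, starting from the diagonal point $p$ in the fibre over $s$. Thus $e_s(p,c)=(p,\rho_{sc}(p))$ for $s>0$, and $e_0(p,c)=cH_h(p)$. Pull back $Rj_*j^{-1}\bB(Q)$ by this family of maps. The result is constant in $c$ by Lemma \ref{lem:adm}, and on $\{c=0\}$ it is constant in $s$ by (a). It is therefore the inverse image of $(\cP^*\otimes\cP)|_U$. The product of the two Lefschetz classes now gives a class on $U\times I\times[0,1]$, with coefficients in the inverse image of $\omega_{U\times I}$ and support in $W\times\{0\}\times[0,1]$. Its integrals at $s=0$ and $s=1$ are equal. So the right side integrates to $\lk_W$.

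For the left side, let $\mathbf q=q\times q$, and let $\bar L$ be the graph of $\bar\chi$. The sequence defining $LC(\cH,\Theta)$ factors as
\[
\C_\Delta\to\mathbf q^{-1}\C_{\bar\Delta}[1]\to\mathbf q^{-1}(\D\bar\cH\boxtimes\bar\cH)[1]\to\mathbf q^{-1}\omega_{\bar L}[1]\to\omega_L .
\]
The first arrow is the Gysin morphism and the last is restriction. The middle two come from the sequence for $(\bar\cH,\bar\Theta)$. Write $\Omega=\bar\Omega\times\R_{>0}$ by means of $h$. For any $\bar E$, the complex $\mu_\Delta(\mathbf q^{-1}\bar E[1])$ is the external product of $\mu_{\bar\Delta}\bar E$ with the constant sheaf on the zero section of $T^*\R_{>0}$.

It follows that our restriction of $LC(\cH,\Theta)$ is the image of $C(\bar\cH,\bar\Theta)|_U$ under a morphism $\omega_{U\times\{0\}}\to\omega_{U\times I}$ which does not depend on the pair $(\bar\cH,\bar\Theta)$. Since $R\mathcal Hom(\omega_U,\omega_U)=\C_U$, this morphism is the canonical one times a locally constant function. To find the function, replace $\bar\cH$ by the skyscraper sheaf at a point of $U$, with the natural structure. Then $\cH$ is the constant sheaf on a ray fixed pointwise by $\chi$, and its Lefschetz class is the image of the characteristic cycle of the ray. By our sign convention the function is $1$. So the left side integrates to $c(\bar\cH,\bar\Theta)_W$.

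It remains to check \eqref{eq:R} in the two stated cases. The first is clear. In the second, $d\log\lambda$ is conormal to $\bar Z$ along $\bar Z$. Replacing $\bar\alpha$ by $\exp(g)\bar\alpha$ adds $g\circ\bar\chi-g$ to $\log\lambda$. As $\bar\chi^*-\id$ is invertible on the conormal bundle, we can choose $g$ vanishing on $\bar Z$ so that $\log\lambda=O(\dist(z,\bar Z)^2)$. Nondegeneracy also gives $\dist(z,\bar Z)=O(\dist(z,\bar\chi(z)))$. Together these imply \eqref{eq:R}.
\end{proof}

In the second case $TZ$ is the generalized eigenspace of $d\chi$ for the eigenvalue $1$, so $Z$ is symplectic. For simple $K$, the contribution therefore vanishes unless $\iota=0$, and when $\iota=0$ it is a linking number of Legendrian cycles.

\section{Counterexamples for general contact transformations}\label{sec:ex}

We show that \eqref{eq:R} cannot be dropped, even if the Lefschetz classes and their pairing are redefined.

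\begin{exm}
Let $X=\R^2$, let $\Omega$ be the complement of the zero section, and put
\[
\phi(x,t)=(gx,g^2t),\qquad\text{where }g=2\ \text{ or }\ g=1+x^2+t^2 .
\]
In both cases $\phi$ is an analytic automorphism whose only fixed point is the origin. Let $K$ be the constant sheaf on its graph, and let $z\in\bar\Omega$ be the class of $(0;dt)$. For $g=2$ the eigenvalues of $\bar\chi$ at $z$ are $2,2,4$. So $z$ is a nondegenerate fixed point, with $\lambda(z)\ne1$. For the other choice $d\phi(0)=\id$, so $\lambda=1$ at every fixed point of $\bar\chi$.

The sheaves $F_k=\C_{\{t\ge kx^2\}}$, $k\in\R$, are invariant under $\phi$. Take $G=F_k$ and $F=F_l$ with $k\ne l$, and the natural $\Psi$ and $\Phi$. Then $\bar\cH$ is supported at $z$, with stalk
\[
\RG_{\{t\ge kx^2\}}(F_l)_0\simeq\begin{cases}\C&(l>k),\\ \C[-1]&(l<k).\end{cases}
\]
For $l<k$ the nonzero group is the reduced cohomology of $\{lx^2\le t<kx^2\}$. Both components of this set are preserved by $\phi$. Hence $\bar\Theta$ is the identity in either case, and
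\[
c(\bar\cH,\bar\Theta)_{\{z\}}=\operatorname{sgn}(l-k).
\]
The matrix $\bigl(\operatorname{sgn}(j+\frac12-i)\bigr)_{1\le i,j\le r}$ has determinant $2^{r-1}$. So these contributions form a matrix of infinite rank.

On the other hand, all the sets $\SS(F_k)$ meet the cone over the fixed point set of $\bar\chi$ in the same ray. Classes supported on this ray, with coefficients in a fixed conic constructible complex, form a space of finite dimension. No bilinear pairing of such classes can compute the contributions.
\end{exm}

We do not claim that \eqref{eq:R} is necessary for each individual transformation. Nor have we determined the multiplicities of $LC(F,\Phi)$ for a general kernel, as \cite{IMT} does for maps.

\end{document}
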